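\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Lcal}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[The full range of deviations of a RWRS]{The full range of upper deviations of a random walk in a stretched exponential scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small{\bf Abstract:} We consider a random walk in random scenery $Z_n$ on $\Z^d$ whose scenery is centered, has finite variance and has a stretched exponential upper tail. In every dimension we determine the asymptotics of $\log\P(Z_n>nt_n)$, with the exact constant, for every sequence $t_n$ above the scale of the limit law. This closes the gap left by Gantert, van der Hofstad and K\"onig \cite{GHK06} and removes their regularity conditions on the tail. Two strategies compete: a collective Gaussian deviation of the scenery, and one large scenery value at a frequently visited site. Where their costs are comparable, the outcome depends on the dimension. For $d\ge3$ they can share the deviation, for $d=2$ the cheaper one alone is optimal, and for $d=1$ they reinforce each other through an explicit quadratic rate function.}
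\end{quote}

\section{Introduction}

\subsection{The model}

Consider a random walk $(S_k)_{k\ge0}$ on $\Z^d$ with i.i.d.\ steps and $S_0=0$, and an independent i.i.d.\ field $(Y_z)_{z\in\Z^d}$ of real variables. The {\it random walk in random scenery} is
$$
Z_n=\sum_{k=0}^{n-1}Y_{S_k}=\sum_{z\in\Z^d}\ell_n(z)Y_z,\qquad\text{where}\quad \ell_n(z)=\sum_{k=0}^{n-1}\one_{\{S_k=z\}}.
$$
By the limit theorems of Kesten and Spitzer \cite{KS79} and Bolthausen \cite{B89}, for centered steps and sceneries of finite variance the typical size of $Z_n/n$ is
$$
a_n=n^{-1/4}\quad(d=1),\qquad a_n=(n^{-1}\log n)^{1/2}\quad(d=2),\qquad a_n=n^{-1/2}\quad(d\ge3).
$$
The deviation problem asks how fast $\P(Z_n>nt_n)$ decays when $t_n\gg a_n$, that is, when $t_n/a_n\to\infty$.

Most work on this problem concerns sceneries with exponential moments; see \cite{GKS07,AC07}. Under Cram\'er's condition, and for symmetric walks of finite variance in $d\ge2$, Fleischmann, M\"orters and Wachtel \cite{FMW08} found the rates in all regimes where the scenery enters only through its variance.

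Sceneries with $\log\P(Y_0>t)\approx -t^q$, $0<q<1$, were treated by Gantert, van der Hofstad and K\"onig \cite{GHK06}. They showed that $Z_n$ has the logarithmic tail of the single term $Y_0\ell_n(0)$, provided that
\begin{equation}\label{oldrange}
t_n\ge n^{-r}\quad\text{for some}\quad r<\tfrac{1-q}{4-q}\ \ (d=1),\qquad r<\tfrac{1-q}2\ \ (d\ge2).
\end{equation}
In their Section~4 they conjecture that this holds in a larger range, and argue that it fails near $a_n$. The purpose of this paper is to treat all $t_n\gg a_n$.

\subsection{Main result}

We work under the following hypotheses.

\medskip
\noindent{\bf Scenery Assumption.} {\it We have $\E Y_0=0$ and $\E Y_0^2=\sigma^2<\infty$, and $H(t)=-\log\P(Y_0>t)$ is regularly varying at infinity with index $q\in(0,1)$.}

\medskip
\noindent{\bf Walk Assumption.} {\it The support of $S_1$ generates the group $\Z^d$. If $d\le2$, then $S_1$ has mean zero and a finite covariance matrix $\Gamma$. If $d\ge3$, then the return probability $f_0=\P(S_k=0\text{ for some }k\ge1)$ is positive.}

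\medskip
The two further conditions on the tail in \cite{GHK06} are not needed. The walk need not be symmetric, and for $d\ge3$ it needs no moments. We write $v=\Gamma$ if $d=1$, and $K=(2\pi\sqrt{\det\Gamma})^{-1}$ if $d=2$. Throughout, $x=x_n=nt_n$.

The answer is built from two costs. The {\it one-site cost} is
$$
B_n=\min_{k=1,\dots,n}\big[H(x/k)+\Lambda_n(k)\big],\qquad \Lambda_n(k)=-\log\P(\ell_n(0)\ge k).
$$
It is evaluated in Proposition~\ref{onesite} below. The {\it collective cost} is
\begin{equation}\label{Gdef}
G_n=\begin{cases}
\dfrac34\,(6v)^{1/3}\,\dfrac{(x/\sigma)^{4/3}}{n}&\text{if }d=1,\\[3mm]
\displaystyle\min_{u\ge0}\Big[u+\frac{x^2}{2\sigma^2n\,(2K\log n+\kappa u)}\Big]&\text{if }d=2,\\[3mm]
\dfrac{1-f_0}{1+f_0}\,\dfrac{x^2}{2\sigma^2n}&\text{if }d\ge3.
\end{cases}
\end{equation}
Here $\kappa$ is the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
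\|\varphi\|_4^4\le\kappa\,\Ecal(\varphi)\|\varphi\|_2^2,\quad\varphi\in H^1(\R^2),\qquad\text{where}\quad\Ecal(\varphi)=\tfrac12\int\nabla\varphi\cdot\Gamma\nabla\varphi .
\end{equation}
For $d=2$, the cost $G_n$ is of the order $\min\{x^2/(n\log n),x/\sqrt n\}$. For $u,w\ge0$ put
$$
M(u,w)=\begin{cases}w^2&\text{if }u\le w/2,\\ w^2+3(2u-w)^2&\text{if }w/2\le u\le 2w/3,\\ 3u^2&\text{if }u\ge 2w/3,\end{cases}
$$
and for $G,B>0$ define
\begin{align*}
\Phi_1(G,B)&=\inf_{u,w>0,\ 0\le s\le1}\Big[M(u,w)+\frac{2G^{3/2}}9\,\frac{(1-s)^2}u+\frac2q\Big(\frac{qB}{q+2}\Big)^{1+q/2}\Big(\frac sw\Big)^q\Big],\\
\Phi_2(G,B)&=\min\{G,B\},\\
\Phi_d(G,B)&=\min_{0\le s\le1}\big[(1-s)^2G+s^{q/(q+1)}B\big],\qquad d\ge3.
\end{align*}
The parameter $s$ is the share of the deviation that is carried by one site.

\begin{theorem}\label{main}
For every $d\ge1$ and every sequence $t_n\gg a_n$,
$$
\log\P(Z_n>nt_n)\sim-\Phi_d(G_n,B_n),\qquad n\to\infty.
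$$
The right-hand side is asymptotic to $-G_n$ if $G_n/B_n\to0$, and to $-B_n$ if $G_n/B_n\to\infty$.
\end{theorem}

To make $B_n$ explicit, let $T$ be the first return time of the walk to $0$, let $m_0$ be its smallest possible value, and put $\psi(\lambda)=-\log\E\e^{-\lambda T}$ for $\lambda>0$. For $1\le\alpha\le n$ let
$$
b_n(\alpha)=\frac{v\alpha^2}{2n}\quad(d=1),\qquad b_n(\alpha)=\frac{\alpha}{K\log(\e n/\alpha)}\quad(d=2),\qquad b_n(\alpha)=\alpha\log\frac1{f_0}\quad(d\ge3).
$$

\begin{prop}\label{onesite}
Let $t_n\gg a_n$.
\begin{enumerate}
\item[(i)] Suppose $H(t_n)\ll n$. Let $\alpha_n=\inf\{\alpha\in[1,n]\colon b_n(\alpha)\ge H(x/\alpha)\}$ and $\beta_n=b_n(\alpha_n)$. Then $\alpha_n\ll n$, $\beta_n\sim H(x/\alpha_n)\to\infty$, and, with $\gamma=2$ for $d=1$ and $\gamma=1$ for $d\ge2$,
$$
B_n\sim\beta_n\min_{w>0}(w^\gamma+w^{-q})=(1+q/\gamma)(\gamma/q)^{q/(q+\gamma)}\beta_n .
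$$
\item[(ii)] If $H(t_n)/n\to c\in(0,\infty)$, then $B_n\sim n\inf_{0<w<1/m_0}[cw^{-q}+J(w)]$, where $J(w)=\sup_{\lambda>0}[w\psi(\lambda)-\lambda]$.
\item[(iii)] If $H(t_n)\gg n$, then $B_n\sim m_0^qH(t_n)$.
\end{enumerate}
\end{prop}

For example, let $H(t)\sim Dt^q$ with a constant $D$. If $t_n^q\ll n$, then
\begin{equation}\label{Bexplicit}
B_n\sim\begin{cases}
(1+\frac q2)\,D^{\frac2{q+2}}\big(v\,nt_n^2/q\big)^{\frac q{q+2}}&\text{if }d=1,\\[1mm]
(1+q)\,D^{\frac1{q+1}}\Big(\dfrac{(q+1)\,nt_n}{qK\log(n/t_n^q)}\Big)^{\frac q{q+1}}&\text{if }d=2,\\[3mm]
(1+q)\,D^{\frac1{q+1}}\big(nt_n\log(1/f_0)/q\big)^{\frac q{q+1}}&\text{if }d\ge3.
\end{cases}
\end{equation}
The rate in Theorem~\ref{main} is $G_n$ for $t_n\ll t_n^*$ and $B_n$ for $t_n\gg t_n^*$, where
$$
t_n^*=n^{-\frac{1-q}{4-q}}\quad(d=1),\qquad t_n^*=n^{-\frac{1-q}2}(\log n)^{-q}\quad(d=2),\qquad t_n^*=n^{-\frac1{q+2}}\quad(d\ge3).
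$$
This settles the question raised in \cite{GHK06}. For $d\ge3$ the exponent in \eqref{oldrange} improves to $1/(q+2)$ and no further. For $d\le2$ the exponents in \eqref{oldrange} are optimal.

Theorem~\ref{main} also corrects two points in Theorem~1.1 of \cite{GHK06} (we refer to the version dated August 7, 2005). That theorem has no upper restriction on $t_n$, but its formula requires $H(t_n)\ll n$. Moreover, its constants for $d\le2$ differ from \eqref{Bexplicit}. The factors $K_1^2$ and $K_2$ in its Lemma~1.3 should be $v/2=1/(\pi K_1^2)$ and $1/K_2=1/K$; see Lemma~\ref{origin} below.

\subsection{Outline of the proof}

The walk enters through two quantities only, the self-intersection local time and the maximal local time:
$$
Q_n=\sum_z\ell_n(z)^2,\qquad L_n=\max_z\ell_n(z).
$$
Given the walk, $Z_n$ deviates like the sum of a Gaussian variable of variance $\sigma^2Q_n$ and an independent term $L_nY_0$. The cost of such a deviation is
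$$
\Psi(x,Q,L)=\min_{0\le s\le1}\Big[\frac{(1-s)^2x^2}{2\sigma^2Q}+s^qH(x/L)\Big].
$$

\begin{prop}\label{reduction}
For any random walk and any $x_n>0$, we have $\log\P(Z_n>x_n)\sim\log\E\e^{-\Psi(x_n,Q_n,L_n)}$, provided that the right-hand side tends to $-\infty$.
\end{prop}

We therefore need the joint upper deviations of $Q_n$ and $L_n$. Below, $\alpha$ and $\beta$ denote sequences, $c,C,\eta$ denote positive constants, and $\|\cdot\|_p$ applied to a random variable is the $L^p(\P)$-norm.

\begin{prop}\label{joint}
\begin{enumerate}
\item[(i)] For all $n\ge2$ and $p\ge1$,
\begin{gather*}
\|Q_n\|_p\le Cp^{1/2}n^{3/2}\quad(d=1),\qquad\|Q_n-\E Q_n\|_p\le Cpn\quad(d=2),\\
\|Q_n-\E Q_n\|_p\le Cp^{3/2}n^{1/2}\log n\quad(d\ge3).
\end{gather*}
\item[(ii)] Let $d=1$, $\sqrt n\ll\alpha\ll n$, $\beta=\alpha^2/n$ and $u,w\ge0$. If $w=0$ or $\beta\ge\log n$, then
$$
\lim_{n\to\infty}\frac1\beta\log\P(Q_n\ge un\alpha,\ L_n\ge w\alpha)=-\frac v2M(u,w).
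$$
\item[(iii)] Let $d=2$, $c\log n\le\beta\ll n$ and $u>0$. Then
$$
\lim_{n\to\infty}\frac1\beta\log\P(Q_n-\E Q_n\ge u\kappa n\beta)=-u.
$$
\item[(iv)] Let $d=2$, $n^\eta\le\beta\le n^{1-\eta}$ and $u,w\ge0$. Then
$$
\limsup_{n\to\infty}\frac1\beta\log\P\big(Q_n\ge u\kappa n\beta,\ L_n\ge wK\beta\log(n/\beta)\big)\le-(u+w).
$$
\end{enumerate}
\end{prop}

The main points are the joint statements (ii) and (iv). On the line, a walk that raises $L_n$ raises $Q_n$ at no extra cost. In the plane, the two costs add up.

The statements about $Q_n$ alone have close precedents: Chen and Li \cite{CL04} for $d=1$, Bass, Chen and Rosen \cite{BCR06} for $d=2$, and \cite{FMW08} for $d\ge3$. In particular, (iii) is Theorem~1.1 of \cite{BCR06} for symmetric, strongly aperiodic walks. We include proofs because our walks are more general. The smoothing of local times, the dyadic decomposition and the computation of moments at an independent random time are taken from this literature; see the monograph \cite{C10}.

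Section~\ref{sec-scenery} proves Proposition~\ref{reduction}, and Section~\ref{sec-walk} proves Propositions~\ref{onesite} and~\ref{joint}. They are combined in Section~\ref{sec-proof}. Section~\ref{sec-remarks} comments on the transition and on degenerate walks.

\section{Reduction to $Q_n$ and $L_n$}\label{sec-scenery}

\subsection{A two-sided conditional estimate}

For equal weights, the transition from Gaussian to one-jump behavior goes back to Nagaev \cite{Na69}, and its rate function is made explicit in \cite{BKLP}. Weighted sums in the one-jump regime are treated in \cite[Lemma~2.1]{GHK06} and \cite{GRR14}. We need an estimate that is uniform over all weights and all regimes.

\begin{lemma}\label{weighted}
Let $Y_1,Y_2,\dots$ be independent copies of $Y_0$. For each $\eps\in(0,1)$ there is $C$ such that, for all $x>0$ and all finite families of weights $l_i>0$, with $Q=\sum_il_i^2$ and $L=\max_il_i$,
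$$
C^{-1}\e^{-(1+\eps)\Psi(x,Q,L)}\le\P\Big(\sum_il_iY_i>x\Big)\le C\e^{-(1-\eps)\Psi(x,Q,L)}.
$$
\end{lemma}

\begin{proof}
By scaling, let $Q=1$. Write $P$ for the probability, $G=x^2/(2\sigma^2)$, $h=H(x/L)$ and $\Psi=\Psi(x,1,L)$. It is enough to show that $-\log P\sim\Psi$ along every sequence of weights and levels with $x\to\infty$. Indeed, the claim then holds with $C=1$ for all $x\ge x_0(\eps)$. For $x<x_0$ we have $0\le\Psi\le x_0^2/(2\sigma^2)$, and $P$ is at least its value at $x_0$. Since $L\le1$, along such a sequence $\Psi\ge\min\{G/4,h/2\}\to\infty$.

We use two consequences of regular variation. First, $\inf_{1\le y\le z}H(y)/y\sim H(z)/z$ as $z\to\infty$ \cite[Theorem~1.5.3]{BGT87}. Second, for $0<a<1$ and $k\ge0$,
\begin{equation}\label{integrable}
\E\big[Y_0^k\e^{aH(Y_0)};Y_0>0\big]\le\sum_{j\ge0}(j+1)^k\e^{aH(j+1)-H(j)}<\infty .
\end{equation}

{\it Upper bound.} Fix an integer $m\ge2$ and $\delta\in(0,1)$ with $8m\delta<\delta^q$. Put $y_i=\delta x/l_i$ and
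$$
U=\sum_il_iY_i\one_{\{Y_i\le y_i\}},\qquad V=\sum_i\Big(\frac{l_iY_i}x\wedge1\Big)^q\one_{\{Y_i>y_i\}} .
$$
We claim that, uniformly in $0\le\lambda\le2m\Psi/x$,
\begin{equation}\label{mgf}
\log\E\e^{\lambda U+(1-\eps)hV}\le(1+o(1))\lambda^2\sigma^2/2+o(1).
\end{equation}
The expectation factorizes over $i$, and we split the $i$th factor at $y_i$.

Let $\theta=\lambda l_i$. Since $\Psi\le h$, we have $\theta\le2mhL/x\to0$. Also, eventually
$$
\theta y_i\le2m\delta h\le\delta^qh/4\le H(\delta x/L)/3\le H(y_i)/3 .
$$
Hence $\theta y\le H(y)/2$ for $1\le y\le y_i$. Use $\e^a\le1+a+\frac12a^2\e^{a\vee0}$, $\E[Y_0;Y_0\le y_i]\le0$, \eqref{integrable} and dominated convergence. This gives, uniformly in $i$,
$$
\E[\e^{\theta Y_0};Y_0\le y_i]\le1+(1+o(1))\lambda^2l_i^2\sigma^2/2 .
$$
On $\{Y_0>y_i\}$, the uniform convergence theorem for regularly varying functions yields
$$
h\Big(\frac{l_iY_0}x\wedge1\Big)^q\le(1+o(1))H\Big(\frac{l_iY_0\wedge x}L\Big)\le(1+o(1))H(Y_0).
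$$
By \eqref{integrable}, this event contributes at most $\E[\e^{(1-\eps/2)H(Y_0)};Y_0>y_i]\le Cy_i^{-2}$ to the $i$th factor. As $\sum_iy_i^{-2}=(\delta x)^{-2}\to0$, we obtain \eqref{mgf}.

Let $s=1\wedge x^{-1}\sum_il_iY_i\one_{\{Y_i>y_i\}}$. By subadditivity, $V\ge s^q$. For $j=0,\dots,m-1$ put $c_j=1-(j+1)/m$, and consider the event that $\sum_il_iY_i>x$ and $j/m\le s\le(j+1)/m$. On this event $V\ge(j/m)^q$, and $U\ge c_jx$ if $j\le m-2$. Take $\lambda=\min\{c_jx/\sigma^2,2m\Psi/x\}$, which is $0$ for $j=m-1$. Then $\lambda^2\sigma^2\le2m\Psi$ and
$$
\lambda c_jx-\lambda^2\sigma^2/2\ge\lambda c_jx/2\ge\min\{c_j^2G,\Psi\}.
$$
Testing the minimum that defines $\Psi$ at $j/(m-1)$ shows that $c_j^2G+(j/m)^qh\ge(1-1/m)^2\Psi$. So Markov's inequality and \eqref{mgf} give
$$
P\le m\exp\big(-(1-\eps)(1-1/m)^2\Psi+o(\Psi)\big).
$$
Let $m\to\infty$ and $\eps\downarrow0$.

{\it Lower bound.} Let $l_1=L$ and $\Sigma=\sum_{i\ne1}l_iY_i$. We may assume that $G/h$ converges in $[0,\infty]$. If the limit is infinite, then $\Psi\sim h$. Chebyshev's inequality gives $\P(\Sigma>-\eps x)\to1$, so $P\ge\frac12\e^{-H((1+\eps)x/L)}$, which suffices.

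Otherwise $x^2=O(H(x/L))=o(x/L)$, and hence $xL\to0$. Fix $A>0$ and let $N=\lfloor x^2/A^2\rfloor$. Since $NL^2\to0$, the indices $i\ne1$ can be divided into $N$ groups, each with $\sum l_i^2=(1+o(1))/N$. Fix $a\ge0$. By Lindeberg's theorem, uniformly over the groups, the sum of $l_iY_i$ over a group exceeds $ax/N$ with probability tending to $\P(\sigma\mathcal N>aA)$, where $\mathcal N$ is standard normal. Multiplying these probabilities and letting $A\to\infty$, we get $\P(\Sigma>ax)\ge\e^{-(a^2+o(1))G}$. For each fixed $s\in[0,1]$ it follows that
$$
-\log P\le H(sx/L)+\big((1-s)^2+o(1)\big)G .
$$
If $G/h\to0$, then $\Psi\sim G$ and we take $s=0$. If $G/h\to c\in(0,\infty)$, we take a minimizer of $(1-s)^2c+s^q$.
\end{proof}

\subsection{Proof of Proposition~\ref{reduction}}

Condition on the walk and apply Lemma~\ref{weighted} to the nonzero local times. With $\Psi=\Psi(x_n,Q_n,L_n)$, Jensen's inequality gives
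$$
C^{-1}(\E\e^{-\Psi})^{1+\eps}\le\P(Z_n>x_n)\le C(\E\e^{-\Psi})^{1-\eps}
$$
for every $\eps\in(0,1)$, with $C=C(\eps)$.\qed

\section{Moderate deviations for the local times}\label{sec-walk}

Decomposing according to the first visit to a most visited site gives the first of the bounds
\begin{equation}\label{basic}
\P(L_n\ge k)\le n\,\P(\ell_n(0)\ge k),\qquad\|Q_n\|_p\le2n\|\ell_n(0)\|_p .
\end{equation}
For the second, write $Q_n=\sum_{k<n}\ell_n(S_k)$ and count the visits before and after time $k$ separately.

Let $\chi(\xi)=\E\e^{{\rm i}\xi\cdot S_1}$. Fourier integrals are taken over $[-\pi,\pi]^d$ with normalized Lebesgue measure. Since the steps generate $\Z^d$, we have $1-\operatorname{Re}\chi(\xi)\ge c|\xi|^2$ on this cube \cite[P7.5]{Sp76}. Therefore
\begin{equation}\label{resolvent}
g_\lambda(\xi):=|1-\e^{-\lambda}\chi(\xi)|^{-1}\le\frac C{\lambda+|\xi|^2},\qquad0<\lambda\le1 .
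\end{equation}

\subsection{The local time at the origin, and the proof of Proposition~\ref{onesite}}

The next lemma is essentially known; compare \cite{C01,GZ98}. We give the short proof in order to fix the constants.

\begin{lemma}\label{origin}
If $k=k_n\ll n$ and $b_n(k)\to\infty$, then $\Lambda_n(k)\sim b_n(k)$. Moreover, $\|\ell_n(0)\|_p\le C\sqrt{np}$ for $d=1$, $\E Q_n\sim2Kn\log n$ for $d=2$, and $\E Q_n\sim n(1+f_0)/(1-f_0)$ for $d\ge3$.
\end{lemma}

\begin{proof}
The renewal equation and Fourier inversion give
$$
\frac1{1-\e^{-\psi(\lambda)}}=\sum_{j\ge0}\e^{-\lambda j}\P(S_j=0)=\int\frac{\d\xi}{1-\e^{-\lambda}\chi(\xi)} .
$$
For $d\le2$, use \eqref{resolvent} and $1-\chi(\xi)\sim\frac12\xi\cdot\Gamma\xi$ as $\xi\to0$. As $\lambda\downarrow0$, this yields $\psi(\lambda)\sim\sqrt{2v\lambda}$ for $d=1$ and $\psi(\lambda)\sim1/(K\log(1/\lambda))$ for $d=2$. For $d=2$, Karamata's Tauberian theorem then gives
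\begin{equation}\label{returntail}
\E\ell_m(0)\sim K\log m,\qquad\P(T>m)\sim\frac1{K\log m}.
\end{equation}
For $d\ge3$ the walk is transient by \eqref{resolvent}, and $\E\ell_m(0)\to1/(1-f_0)$. The statements on $\E Q_n=2\sum_{m=1}^n\E\ell_m(0)-n$ follow.

We may take $k$ to be an integer. For independent copies $T_i$ of $T$,
$$
\P(T\le n/k)^{k-1}\le\P(\ell_n(0)\ge k)=\P(T_1+\dots+T_{k-1}<n)\le\e^{\lambda n-(k-1)\psi(\lambda)} .
$$
The two bounds match for $d\ge3$ on letting $\lambda\downarrow0$, and for $d=2$ with $\lambda=(k/n)\log^{-2}(n/k)$.

For $d=1$, the choice $\lambda=vk^2/(2n^2)$ gives the upper bound. Since $\psi(\lambda)\ge c\sqrt\lambda$ for $\lambda\le1$, the same inequality gives $\P(\ell_n(0)>k)\le\e^{-ck^2/n}$ for all integers $k\ge0$, and hence the moment bound. For the lower bound put $\beta=k^2/n$ and $W=(T_1+\dots+T_{k-1})/n$. Then $\beta^{-1}\log\E\e^{-\theta\beta W}\to-\sqrt{2v\theta}$ for all $\theta>0$. The limit is differentiable, so under the law tilted by $\e^{-\theta\beta W}$ we have $W\to\sqrt{v/(2\theta)}$ in probability. For $\theta>v/2$, undoing the tilt gives $\P(W<1)\ge\exp(-\beta\sqrt{v\theta/2}-o(\beta))$. Let $\theta\downarrow v/2$.
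\end{proof}

\begin{proof}[Proof of Proposition~\ref{onesite}]
(i) The function $b_n(\alpha)$ increases and $H(x/\alpha)$ decreases in $\alpha$. Comparing them at $\alpha=\eps n$ shows that $\alpha_n\ll n$. Comparing them at $n^{1/2+\eta}$ if $d=1$, and at $n^\eta$ if $d\ge2$, for small $\eta$, shows that $\beta_n\to\infty$. Comparing them at $(1\pm\eps)\alpha_n$ then gives $x/\alpha_n\to\infty$ and $\beta_n\sim H(x/\alpha_n)$. With Lemma~\ref{origin}, for every $w>0$,
\begin{equation}\label{scaling}
H\big(x/(w\alpha_n)\big)\sim w^{-q}\beta_n,\qquad\Lambda_n(w\alpha_n)\sim w^\gamma\beta_n .
\end{equation}
Both functions are monotone in $w$, so the minimum passes to the limit.

(ii), (iii) Here $t_n\to\infty$ and $H(x/(wn))\sim w^{-q}H(t_n)$. We have $\Lambda_n(k)=\infty$ for $k>\lceil n/m_0\rceil$, while $\Lambda_n(\lceil n/m_0\rceil)\le-n\log\P(T=m_0)$. This proves (iii). Cram\'er's theorem, applied to the $T_i$ conditioned to be finite, gives $\Lambda_n(wn)/n\to J(w)$ for $0<w<1/m_0$. Monotonicity now gives (ii).
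\end{proof}

\subsection{Smoothed local times}

In this subsection $d\le2$, $1\ll\beta\ll n$ and $R=\sqrt{n/\beta}$. For $\eps\in(0,1)$ let $r=\lceil\eps R\rceil$, and let $\nu$ be the law of the difference of two independent uniform points of $\{1,\dots,r\}^d$. Thus $\nu(z)=r^{-d}\rho(z/r)$ with $\rho(y)=\prod_i(1-|y_i|)_+$, and
\begin{equation}\label{fejer}
0\le1-\widehat\nu(\xi)\le\min\{1,Cr|\xi|\}.
\end{equation}
Put
$$
Q_n^\eps=\sum_{j,k<n}\nu(S_k-S_j),\qquad L_n^\eps=\max_z\,(\nu*\ell_n)(z).
$$
Then $Q_n^\eps\le Q_n$ and $L_n^\eps\le L_n$. Let $\T_N=\R^d/N\Z^d$, and define $\Ecal$ on $\R^d$ and on $\T_N$ as in \eqref{GN}. The following is a form of the Donsker--Varadhan principle.

\begin{lemma}\label{smooth}
For $u,w\in\R$ let $p_n=\P(Q_n^\eps\ge un^2R^{-d},\,L_n^\eps\ge wnR^{-d})$.
\begin{enumerate}
\item[(a)] For all $\eps$, all $N\ge2$ and all $u'<u$, $w'<w$,
$$
\limsup_{n\to\infty}\frac{\log p_n}\beta\le-\inf\big\{\Ecal(\varphi)\colon\varphi\in H^1(\T_N),\ \|\varphi\|_2=1,\ \|\varphi\|_4^4\ge u',\ \|\varphi\|_\infty^2\ge w'\big\}.
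$$
\item[(b)] If $\varphi\in H^1(\R^d)$, $\|\varphi\|_2=1$, $\|\varphi\|_4^4>u$ and $\|\varphi\|_\infty^2>w$, then $\liminf_n\beta^{-1}\log p_n\ge-\Ecal(\varphi)$ for all small $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_n=\frac1n\sum_{k<n}\delta_{S_k/R}$, $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ and $\Acal=\frac12\nabla\cdot\Gamma\nabla$. The functionals $\Qcal(\mu)=\int\rho_\eps*\mu\,\d\mu$ and $\Lcal(\mu)=\sup\rho_\eps*\mu$ are weakly continuous on probability measures. With deterministic error terms,
$$
Q_n^\eps=n^2R^{-d}(\Qcal(\mu_n)+o(1)),\qquad L_n^\eps=nR^{-d}(\Lcal(\mu_n)+o(1)).
$$

(a) Projecting $\mu_n$ to $\T_N$ and periodizing $\rho_\eps$ can only increase $\Qcal$ and $\Lcal$. Let $U>0$ be smooth on $\T_N$, and let $\Pi U(y)=\E U(y+S_1/R)$. Taylor's formula gives $\Pi U=U+R^{-2}(\Acal U+o(1))$ uniformly. The variable $U(S_n/R)\prod_{k<n}(U/\Pi U)(S_k/R)$ has mean $U(0)$. Hence
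$$
\E\exp\Big(\beta\int\frac{-\Acal U}U\,\d\mu_n\Big)\le\e^{o(\beta)} .
$$
The space of probability measures on $\T_N$ is compact. So Markov's inequality and a finite covering give the large deviation upper bound for closed sets, with rate function $\sup_U\int(-\Acal U/U)\,\d\mu$. By \cite[Theorem~5]{DV75}, this supremum equals $\Ecal(\varphi)$ if $\d\mu=\varphi^2\d y$ with $0\le\varphi\in H^1(\T_N)$, and is infinite otherwise. Finally, $\Qcal(\varphi^2\d y)\le\|\varphi\|_4^4$ and $\Lcal(\varphi^2\d y)\le\|\varphi\|_\infty^2$.

(b) For small $\eps$ we have $\Qcal(\varphi^2\d y)>u$ and $\Lcal(\varphi^2\d y)>w$. By approximation in $H^1$, we may assume that $\varphi$ is smooth, positive and proportional to $\e^{-|y|}$ for large $|y|$. Then $V=-\Acal\varphi/\varphi$ is bounded and continuous, and $\int V\varphi^2=\Ecal(\varphi)$. Let $O_\delta$ be the open ball of radius $\delta$ around $\varphi^2\d y$ in the bounded Lipschitz metric; it is convex. Given $\eta>0$, choose $\delta$ so that $\inf\Qcal>u$, $\inf\Lcal>w$ and $\int V\d\mu\le\Ecal(\varphi)+\eta$ on $O_{2\delta}$.

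Let $W$ be the Brownian motion with generator $\Acal$, started in the closed unit ball. Let $E_\tau$ be the event that $|W_\tau|<1$ and that the normalized occupation measure of $W$ on $[0,\tau]$ lies in $O_\delta$. Under the density $\frac{\varphi(W_\tau)}{\varphi(W_0)}\exp\int_0^\tau V(W_s)\,\d s$, the process is an ergodic diffusion with invariant law $\varphi^2\d y$. For this diffusion the probability of $E_\tau$ tends to $\int_{|y|<1}\varphi^2>0$, uniformly over these starting points. Undoing the change of measure gives $\P(E_\tau)\ge c\,\e^{-\tau(\Ecal(\varphi)+\eta)}$ for large $\tau$, with $c$ independent of $\tau$.

The event $E_\tau$ is open. By Donsker's theorem, for large $n$ the same bound with $c/2$ holds for $\lfloor\tau R^2\rfloor$ steps of $S/R$, uniformly over starting points in the unit ball. Apply it to $(1+o(1))\beta/\tau$ consecutive blocks covering $[0,n)$. By convexity, and since the last block has vanishing weight, success in all blocks implies $\mu_n\in O_{2\delta}$. Let $n\to\infty$, then $\tau\to\infty$, then $\eta\downarrow0$.
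\end{proof}

\subsection{Proof of Proposition~\ref{joint} for $d=1$}

Part (i) follows from \eqref{basic} and Lemma~\ref{origin}. In part (ii) we have $R=n/\alpha$ and $\alpha=\sqrt{n\beta}=\beta R$.

\medskip
\noindent{\it Step 1: removing the smoothing.} For $y\ne0$ let $W_i$ be the number of visits to $y$ during the $i$th excursion from $0$. The walk is recurrent and counting measure is invariant, so $\E W_1=1$. Given $W_1\ge1$, the variable $W_1$ is geometric with mean $\mathsf a(y)+\mathsf a(-y)\le C|y|$, where $\mathsf a$ is the potential kernel \cite[\S29]{Sp76}. Thus $\E W_1^2\le C|y|$.

For $\theta>0$ we have $\E\e^{\theta(1-W_1)}\le\exp(\theta^2\E W_1^2/2)$. By the maximal inequality for supermartingales,
$$
\Theta=\sup_{N\ge0}\Big[\theta\sum_{i\le N}(1-W_i)-N\theta^2\E W_1^2/2\Big]
$$
satisfies $\P(\Theta>a)\le\e^{-a}$. If $\ell_m(0)=N+1$, then $\ell_m(y)\ge W_1+\dots+W_N$. Hence
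$$
D_y:=\max_{1\le m\le n}\big(\ell_m(0)-\ell_m(y)\big)\le1+\Theta/\theta+C\theta|y|\,\ell_n(0).
$$
Choose $\theta=1/(\sqrt\eps R)$. By Lemma~\ref{origin}, $\|D_y\|_\beta\le C\sqrt\eps\,\alpha$ for $0<|y|\le r$ and large $n$. The same holds for the walk $-S$.

Let $\Delta_k=(\ell_n(S_k)-\nu*\ell_n(S_k))_+$. Split the path at time $k$ into its forward and backward parts and average over $y$ with respect to $\nu$. This gives $\|\Delta_k\|_\beta\le C\sqrt\eps\,\alpha$. Since $Q_n-Q_n^\eps\le\sum_{k<n}\Delta_k$ and $L_n-L_n^\eps\le\max_{k<n}\Delta_k$, for each $\delta>0$ we get
\begin{equation}\label{approx1}
\P(Q_n-Q_n^\eps>\delta n\alpha)\le(C\sqrt\eps/\delta)^\beta,\qquad\P(L_n-L_n^\eps>\delta\alpha)\le n\,(C\sqrt\eps/\delta)^\beta .
\end{equation}
The second bound is needed only if $w>0$, and then $n\le\e^\beta$.

\medskip
\noindent{\it Step 2: the upper bound.} Let $(u,w)\ne(0,0)$. In the three cases of the definition of $M$, let $(a,b)$ be $(w,0)$, $(4w-6u,12u-6w)$ and $(0,3u)$, respectively. Then $a,b\ge0$ and
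\begin{equation}\label{dual}
M(u,w)=aw+bu=a^2+ab+b^2/3,\qquad a+b/2\ge w,\qquad a/2+b/3\ge u .
\end{equation}
Let $\varphi\in H^1(\T_N)$ with $\|\varphi\|_2=1$. Identify $\T_N$ with $[0,N]$ so that $\varphi(0)^2=\min\varphi^2\le1/N$. Let $y_0$ maximize $\varphi^2$, and put
$$
F(y)=\int_0^y\varphi^2,\qquad\omega(y)=a\operatorname{sign}(y_0-y)+b(1-2F(y)).
$$
Integration by parts gives $\int\varphi'\varphi\,\omega=a\|\varphi\|_\infty^2+b\|\varphi\|_4^4-(a+b)\varphi(0)^2$. The substitution $s=F(y)$ gives $\int\varphi^2\omega^2\le\int_0^1(a+b|1-2s|)^2\d s=M(u,w)$. By the Cauchy--Schwarz inequality,
$$
\|\varphi'\|_2\sqrt{M(u,w)}\ge a\|\varphi\|_\infty^2+b\|\varphi\|_4^4-(a+b)/N .
$$
Insert this in Lemma~\ref{smooth}(a), applied at $(u-\delta,w-\delta)$, and use \eqref{approx1}. Letting $\eps\downarrow0$, then $N\to\infty$ and $\delta\downarrow0$, we obtain the upper bound from \eqref{dual}.

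\medskip
\noindent{\it Step 3: the lower bound.} Let $f(s)=2a\min\{s,1-s\}+2bs(1-s)$ on $[0,1]$. Solve $F'=f(F)$, $F(0)=1/2$, on $\R$, and put $\varphi=\sqrt{F'}$. Then $\|\varphi\|_2=1$ and
$$
\|\varphi\|_\infty^2=a+\frac b2,\qquad\|\varphi\|_4^4=\int_0^1f=\frac a2+\frac b3,\qquad\|\varphi'\|_2^2=\frac14\int_0^1(f')^2=M(u,w).
$$
By \eqref{dual}, Lemma~\ref{smooth}(b) applies to $\sqrt\theta\varphi(\theta\,\cdot)$ for every $\theta>1$. Use $Q_n\ge Q_n^\eps$ and $L_n\ge L_n^\eps$, and let $\theta\downarrow1$.\qed

\subsection{Proof of Proposition~\ref{joint}(i) and (iii) for $d\ge2$}

For a finitely supported even function $f$ on $\Z^d$ and $a,b\ge1$, the sum $\sum_{j<a}\sum_{a\le k<a+b}f(S_k-S_j)$ has the law of
$$
X_{a,b}(f)=\sum_{j<a}\sum_{k<b}f(S_1+S'_j+S''_k),
$$
where $S'$ and $S''$ are independent copies of $S$.

\medskip
\noindent{\it Step 1: moments at geometric times.} Let $\tau,\tau'$ be independent of each other and of the walks, with $\P(\tau>j)=\P(\tau'>j)=\e^{-\lambda j}$ for $j\ge0$. For an integer $p\ge1$,
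$$
\Big|\E\prod_{i=1}^p\sum_{j<\tau}\e^{{\rm i}\xi_i\cdot S_j}\Big|
=\Big|\sum_{j_1,\dots,j_p\ge0}\e^{-\lambda\max_ij_i}\,\E\e^{{\rm i}\sum_i\xi_i\cdot S_{j_i}}\Big|
\le\sum_{\pi}\prod_{i=1}^pg_\lambda(\xi_{\pi(i)}+\dots+\xi_{\pi(p)}).
$$
To see this, group the tuples by the permutation $\pi$ that orders them, with ties broken by index. For fixed $\pi$, each gap between consecutive times runs freely over $\{0,1,\dots\}$ or over $\{1,2,\dots\}$, and contributes a geometric series.

Now apply Fourier inversion to $f$, and use the last bound for both $S'$ and $S''$. The Cauchy--Schwarz inequality in $\pi$ and the substitution $\zeta_i=\xi_i+\dots+\xi_p$ on the torus give, with $\zeta_{p+1}=0$,
\begin{equation}\label{chain}
\big|\E X_{\tau,\tau'}(f)^p\big|\le(p!)^2\int\prod_{i=1}^p|\widehat f(\zeta_i-\zeta_{i+1})|\,g_\lambda(\zeta_i)^2\,\d\zeta_1\cdots\d\zeta_p .
\end{equation}
Put $\vartheta=1$ for $d=2$ and $\vartheta=3/2$ for $d\ge3$. By \eqref{resolvent}, $\int g_\lambda^2\le C\lambda^{\vartheta-2}$.

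Let $f$ be a probability mass function and $a,b\le m$. If $p\le m$, take $\lambda=p/m$. Since $X_{a,b}(f)$ increases in $a$ and $b$, and $\P(\tau\ge a,\tau'\ge b)\ge\e^{-2p}$, \eqref{chain} implies
\begin{equation}\label{cross}
\|X_{a,b}(f)\|_p\le Cp^\vartheta m^{2-\vartheta}.
\end{equation}
For $p>m$ this follows from $X_{a,b}(f)\le m^2$. By the triangle inequality, \eqref{cross} also holds for $f=\delta_0-\nu$.

\medskip
\noindent{\it Step 2: dyadic decomposition.} Let $V_1,\dots,V_N$ be independent and centered, with $\|V_i\|_k\le k^\vartheta$ for all integers $k\ge2$. Then, for even $p$,
\begin{equation}\label{sums}
\E\Big(\sum_iV_i\Big)^p\le\sum_{j\le p/2}N^j\sum_{\substack{k_1+\dots+k_j=p\\k_i\ge2}}p!\prod_{i=1}^j\frac{k_i^{\vartheta k_i}}{k_i!}\le\big(2\e\,p^\vartheta\sqrt N\big)^p .
\end{equation}
Halve the integer interval $[0,n)$ repeatedly, as evenly as possible, down to singletons. This writes $\sum_{j,k<n}f(S_k-S_j)$ as $nf(0)$ plus twice the sum of the cross terms between the two halves of each interval. Generation $i\le\log_2n$ has at most $2^i$ cross terms. They are independent, and each has the law of some $X_{a,b}(f)$ with $a,b\le2n2^{-i}$. By \eqref{cross} and \eqref{sums}, their centered sum has $L^p$-norm at most
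\begin{equation}\label{generation}
Cpn2^{-i/2}\quad(d=2),\qquad Cp^{3/2}n^{1/2}\quad(d\ge3).
\end{equation}
Taking $f=\delta_0$ and summing over $i$ proves (i).

\medskip
\noindent{\it Step 3: removing the smoothing.} From now on $d=2$ and $c\log n\le\beta\ll n$. Let $f=\delta_0-\nu$, let $p\in[\beta,\beta+2)$ be even, and let $\lambda=p/n$. Then $r\sqrt\lambda\to\eps$. By \eqref{fejer} and \eqref{resolvent},
$$
\iint\widehat f(\zeta-\zeta')g_\lambda(\zeta)^2g_\lambda(\zeta')^2\,\d\zeta\,\d\zeta'\le Cr\int|\zeta|g_\lambda(\zeta)^2\d\zeta\int g_\lambda^2\le Cr\lambda^{-3/2}\le C\eps\lambda^{-2}.
$$
In \eqref{chain}, bound the factors $\widehat f$ with even $i$ by one. The integral then splits into $p/2$ such double integrals. For $a,b\le n$ we have $\P(\tau=a,\tau'=b)\ge n^{-2}\e^{-2p}\ge C^{-p}$. As $p$ is even, it follows that $\|X_{a,b}(f)\|_p\le C\sqrt\eps\,pn$.

Use this bound in the generations with $2^i\le\eps^{-1/3}$, and \eqref{generation} in the others. For large $n$ we obtain
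\begin{equation}\label{approx2}
\big\|(Q_n-\E Q_n)-(Q_n^\eps-\E Q_n^\eps)\big\|_\beta\le C\eps^{1/6}n\beta ,
\end{equation}
with $C$ independent of $\eps$.

\medskip
\noindent{\it Step 4: the rate.} We first transfer \eqref{GN} to the torus by the usual IMS localization. Let $\varphi\in H^1(\T_N)$ with $\|\varphi\|_2=1$. Choose a smooth $\omega$ supported in $(0,N)^2$ with $\|\omega\|_2=1$ and $\Ecal(\omega)\le CN^{-2}$. Put $\varphi_y=\omega(\cdot-y)\varphi\in H^1(\R^2)$ for $y\in[0,N]^2$. Then $\int\|\varphi_y\|_2^2\,\d y=1$ and $\int\Ecal(\varphi_y)\,\d y=\Ecal(\varphi)+\Ecal(\omega)$. By \eqref{GN} and the Cauchy--Schwarz inequality,
$$
\|\varphi\|_4^4=\int\!\d y\int\varphi^2\varphi_y^2\le\|\varphi\|_4^2\int\|\varphi_y\|_4^2\,\d y\le\|\varphi\|_4^2\sqrt{\kappa\big(\Ecal(\varphi)+CN^{-2}\big)} .
$$
Note that $n^2R^{-2}=n\beta$. Lemma~\ref{smooth}(a) with $N\to\infty$ now gives
$$
\limsup_{n\to\infty}\beta^{-1}\log\P(Q_n^\eps\ge u\kappa n\beta)\le-u .
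$$
In particular $Q_n^\eps/(n\beta)\to0$ in probability. This ratio is at most $\eps^{-2}$, so $\E Q_n^\eps=o(n\beta)$. Conversely, apply Lemma~\ref{smooth}(b) to a rescaled near-optimizer of \eqref{GN}. For each $\eta>0$ and all small $\eps$, the corresponding lower limit is at least $-u-\eta$. By \eqref{approx2}, $\P(|Q_n-\E Q_n-Q_n^\eps|>\delta n\beta)\le(C\eps^{1/6}/\delta)^\beta$ for large $n$. Letting $\eps\downarrow0$ and then $\delta,\eta\downarrow0$ proves (iii).\qed

\subsection{Proof of Proposition~\ref{joint}(iv)}

We show that a large $L_n$ is produced by short excursions and a large $Q_n$ by long ones, and then use the independence of the two kinds.

By \eqref{basic} and Lemma~\ref{origin}, we may add the restriction $L_n\le A\beta\log n$ to the event in (iv), for a large constant $A$. For $j<n$, let $E_j$ be the part of the restricted event on which $j$ is the time of the first visit to a most visited site. Since $\log n\ll\beta$, it suffices to bound $\P(E_j)$ uniformly in $j$.

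The excursions from $S_j$ after time $j$, shifted to the origin, are i.i.d.\ and independent of $S_0,\dots,S_j$. Call an excursion {\it long} if its duration exceeds
$$
\tau=\frac n{\beta\log^3n},
$$
and {\it short} otherwise. By \eqref{returntail}, $\theta:=\P(T>\tau)\sim1/(K\log(n/\beta))$. Fix $\delta\in(0,1)$ and put $N=\lceil\delta\beta\rceil$. We introduce three objects:
\begin{itemize}
\item the number $\Xi$ of excursions up to and including the $N$th long one;
\item the event $F$ that the first $N$ long excursions have total duration at most $n$;
\item the self-intersection local time $\widetilde Q_n$ of the first $n$ positions of the path $\widetilde S$ obtained from $S$ by deleting all short excursions after time $j$.
\end{itemize}
The variable $\Xi$ depends only on the sequence of types. Hence it is independent of $(\one_F,\widetilde Q_n)$.

On $F$, at least half of the $N$ long excursions have duration at most $2n/N$. Since $\log(2n/N)\sim\log\tau$, \eqref{returntail} gives $\P(T\le2n/N\mid T>\tau)\to0$. Therefore
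\begin{equation}\label{dec1}
\beta^{-1}\log\P(F)\le\beta^{-1}\log\big(2^No(1)^{N/2}\big)\to-\infty .
\end{equation}

On $E_j$, exactly $L_n$ excursions start before time $n$. The part $\ell^{\rm sh}$ of $\ell_n$ that comes from short excursions thus has total mass at most $L_n\tau$. Hence $\sum_z\ell^{\rm sh}(z)^2\le L_n^2\tau=o(n\beta)$. The rest of $\ell_n$ is dominated by the local time of the first $n$ positions of $\widetilde S$. By the triangle inequality in $\ell^2(\Z^2)$, we get $\widetilde Q_n\ge(u-\delta)\kappa n\beta$ on $E_j$ for large $n$. Moreover, $L_n\le\Xi$ on $E_j\setminus F$. Consequently
\begin{equation}\label{dec2}
\P(E_j\setminus F)\le\P\big(\Xi\ge wK\beta\log(n/\beta)\big)\;\P\big(F^{\rm c},\,\widetilde Q_n\ge(u-\delta)\kappa n\beta\big).
\end{equation}

The variable $\Xi$ is a sum of $N$ independent geometric variables of mean $1/\theta$, so $\E\e^{(1-\delta)\theta\Xi}=(1/\delta+o(1))^N$. The first factor in \eqref{dec2} is therefore at most
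$$
\exp\big(-\beta[(1-\delta)w-\delta\log(1/\delta)-o(1)]\big).
$$
For the second factor, intersect with the independent event $\{\Xi\le2N/\theta\}$, which has probability at least $1/2$. On the intersection, the first $n$ positions of $\widetilde S$ form a subsequence of the first $n'=n+\lceil2N\tau/\theta\rceil$ positions of $S$. Here $n'\sim n$ and $\E Q_{n'}=o(n\beta)$. By (iii), the second factor is at most
$$
2\,\P\big(Q_{n'}\ge(u-\delta)\kappa n\beta\big)\le\e^{-\beta(u-\delta-o(1))}.
$$
Combine these bounds with \eqref{dec1} and let $\delta\downarrow0$.\qed

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

\subsection{Preliminaries}

It suffices to prove the theorem along a subsequence of any given subsequence. We may therefore assume that $G_n/B_n$, $H(t_n)/n$ and the other ratios below converge in $[0,\infty]$. The condition $t_n\gg a_n$ implies $G_n\to\infty$. If $H(t_n)\ll n$, Proposition~\ref{onesite}(i) gives
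\begin{equation}\label{Border}
B_n=(x^2/n)^{q/(q+2)}n^{o(1)}\quad(d=1),\qquad B_n=x^{q/(q+1)}n^{o(1)}\quad(d\ge2).
\end{equation}
Otherwise $B_n$ is of the order $H(t_n)\ge cn$. In all cases $B_n\ge n^\eta$ for some $\eta>0$ and large $n$.

Each $\Phi_d$ is nondecreasing and homogeneous of degree one, and hence continuous. The coefficients $g=\frac29G^{3/2}$ and $b=\frac2q(\frac{qB}{q+2})^{1+q/2}$ in $\Phi_1$ are determined by
\begin{equation}\label{coeff}
\min_{u>0}(3u^2+g/u)=G,\qquad\min_{w>0}(w^2+bw^{-q})=B .
\end{equation}
Since $M(u,w)\ge\max\{3u^2,w^2\}$, with equality on the axes, we have in every dimension
$$
\min_{0\le s\le1}\max\{(1-s)^2G,sB\}\le\Phi_d(G,B)\le\min\{G,B\}.
$$
This proves the last sentence of the theorem.

Put
$$
\Pi_n=\E\e^{-\Psi(x,Q_n,L_n)},\qquad\Pi_n^Q=\E\e^{-x^2/(2\sigma^2Q_n)},\qquad\Pi_n^L=\E\e^{-H(x/L_n)}.
$$
By Proposition~\ref{reduction}, it remains to show that $\log\Pi_n\sim-\Phi_d(G_n,B_n)$. For every $s\in(0,1)$ we have $\Psi(x,Q,L)\ge\min\{(1-s)^2x^2/(2\sigma^2Q),s^qH(x/L)\}$. With Jensen's inequality, this gives the upper bound in
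\begin{equation}\label{sandwich}
\max\{\Pi_n^Q,\Pi_n^L\}\le\Pi_n\le(\Pi_n^Q)^{(1-s)^2}+(\Pi_n^L)^{s^q},
\end{equation}
and the lower bound is immediate. By \eqref{basic}, $\e^{-B_n}\le\Pi_n^L\le n^2\e^{-B_n}$. Hence
\begin{equation}\label{PiL}
\log\Pi_n^L\sim-B_n .
\end{equation}

We shall use the following form of Laplace's method, in two variables and in one.

\begin{lemma}\label{laplace}
Let $\beta\to\infty$, and let $I$ be continuous on $[0,\infty)^2$ and tend to infinity at infinity. Let $U_n,W_n\ge0$ be random variables with
$$
\limsup_n\beta^{-1}\log\P(U_n\ge u,W_n\ge w)\le-I(u,w),\qquad u,w\ge0 .
$$
Let $F_n\ge0$ be nonincreasing in both arguments, with $F_n/\beta\to F$ pointwise on $(0,\infty)^2$. Then
$$
\limsup_n\beta^{-1}\log\E\e^{-F_n(U_n,W_n)}\le-\inf_{(0,\infty)^2}(I+F).
$$
If the hypothesis holds as a limit with equality, then so does the conclusion, even with the expectation restricted to $\{U_n,W_n>0\}$.
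\end{lemma}

\begin{proof}
The complement of a large square is negligible. A cell $[u,u+\delta]\times[w,w+\delta]$ contributes at most $\exp(-\beta[I(u,w)+F(u+\delta,w+\delta)-o(1)])$, and $I$ is uniformly continuous on the square. For the lower bound, restrict the expectation to $\{U_n\ge u,W_n\ge w\}$ with $u,w>0$.
\end{proof}

\subsection{The one-site regime}\label{sec-one}

Suppose that $G_n/B_n\to\infty$. By \eqref{sandwich} with $s\uparrow1$ and \eqref{PiL}, it suffices to prove that $-\log\Pi_n^Q\gg B_n$.

If $H(t_n)\ge cn$, this follows from $x^2/Q_n\ge t_n^2\gg H(t_n)$. Such sequences always belong to the present regime, because $G_n\ge ct_n\gg H(t_n)$.

Let $H(t_n)\ll n$. Fix $A\ge1$ and put $p=AB_n$. By Markov's inequality,
$$
\Pi_n^Q\le\e^{-p}+\exp\Big(-\frac{x^2}{2\e\sigma^2\|Q_n\|_p}\Big).
$$
So we need $B_n\|Q_n\|_p=o(x^2)$. By Proposition~\ref{joint}(i) and Lemma~\ref{origin}, $B_n\|Q_n\|_p$ is at most a constant times
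$$
(nB_n)^{3/2}\quad(d=1),\qquad nB_n\log n+nB_n^2\quad(d=2),\qquad nB_n+\sqrt{nB_n}\,B_n^2\log n\quad(d\ge3).
$$
Each of these is $o(x^2)$ because $B_n\ll G_n$. For $d\ge3$ we also use $B_n^2\log n\ll x$, which follows from \eqref{Border} and $q<1$.

\subsection{The collective regime}

From now on $G_n=O(B_n)$, and so $H(t_n)\ll n$. Comparing \eqref{Gdef} with \eqref{Border} bounds $x$, and yields
\begin{equation}\label{Bsmall}
B_n\le n^{\frac q{4-q}+o(1)}\quad(d=1),\qquad B_n\le n^{\frac q2+o(1)}\quad(d=2),\qquad B_n\le n^{\frac q{q+2}+o(1)}\quad(d\ge3).
\end{equation}
We claim that
\begin{equation}\label{PiQ}
\log\Pi_n^Q\sim-G_n .
\end{equation}

For $d=1$, apply Proposition~\ref{joint}(ii) with $w=0$ and $\alpha=x^{2/3}$. The speed $x^{4/3}/n$ is a multiple of $G_n$, so $\sqrt n\ll\alpha\ll n$. Lemma~\ref{laplace} gives
$$
-\log\Pi_n^Q\sim\frac{x^{4/3}}n\min_{u>0}\Big[\frac{3v}2u^2+\frac1{2\sigma^2u}\Big]=G_n .
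$$

For $d\ge3$, Proposition~\ref{joint}(i) and Markov's inequality give, for each $\eps>0$ and large $n$,
\begin{equation}\label{conc}
\P(|Q_n/\E Q_n-1|>\eps)\le\exp(-n^{1/3}/\log n).
\end{equation}
Since $q/(q+2)<1/3$, this is negligible on the scale $B_n$, by \eqref{Bsmall}. As $G_n\sim x^2/(2\sigma^2\E Q_n)$, the claim follows.

For $d=2$ and $G_n\ll\log n$ the same argument applies, with $\exp(-c_\eps\log n)$ on the right of \eqref{conc}. For $d=2$ and $G_n\ge c\log n$, take $\beta=G_n$ and
$$
U_n=\frac{(Q_n-\E Q_n)_+}{\kappa n\beta},\qquad F_n(u)=\frac{x^2}{2\sigma^2(\E Q_n+u\kappa n\beta)} .
$$
Then $x^2/(2\sigma^2Q_n)\ge F_n(U_n)$, with equality if $U_n>0$. Moreover $F_n(u)/\beta\to c_1/(c_2+u)$ for some $c_1\in(0,\infty)$ and $c_2\in[0,\infty)$. By \eqref{Gdef} and Lemma~\ref{origin}, $\inf_{u>0}[u+c_1/(c_2+u)]=1$. So \eqref{PiQ} follows from Proposition~\ref{joint}(iii) and Lemma~\ref{laplace}.

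If $G_n/B_n\to0$, then \eqref{PiQ}, \eqref{PiL} and \eqref{sandwich} with $s\downarrow0$ give $\log\Pi_n\sim-G_n$, as required.

\subsection{The transition}

Finally, let $G_n/B_n$ converge in $(0,\infty)$. Take $\alpha_n,\beta_n$ from Proposition~\ref{onesite}(i). Put $G=\lim G_n/\beta_n$ and $B=\lim B_n/\beta_n=\min_w(w^\gamma+w^{-q})$. We must show that $\beta_n^{-1}\log\Pi_n\to-\Phi_d(G,B)$. We apply Lemma~\ref{laplace} with speed $\beta_n$ and $W_n=L_n/\alpha_n$, and use \eqref{scaling}. For $d\ge2$, note that
\begin{equation}\label{wmin}
\inf_{w>0}\big[w+(s/w)^q\big]=s^{q/(q+1)}B .
\end{equation}

\medskip
\noindent{\it The case $d=1$.} Let $U_n=Q_n/(n\alpha_n)$. Since $\beta_n=v\alpha_n^2/(2n)$, Proposition~\ref{joint}(ii) provides the hypothesis of Lemma~\ref{laplace}, as a limit, with $I=M$. Further,
\begin{equation}\label{Flimit}
\frac{\Psi(x,un\alpha_n,w\alpha_n)}{\beta_n}\to\min_{0\le s\le1}\Big[\frac{g(1-s)^2}u+\Big(\frac sw\Big)^q\Big],
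\end{equation}
where $g=\lim x^2/(2\sigma^2n\alpha_n\beta_n)$. We have $G_n=\min_u[3u^2\beta_n+x^2/(2\sigma^2un\alpha_n)]$. Hence \eqref{coeff} holds with this $g$ and with $b=1$. The infimum in Lemma~\ref{laplace} is therefore $\Phi_1(G,B)$.

\medskip
\noindent{\it The case $d=2$.} Let $U_n=Q_n/(\kappa n\beta_n)$. By \eqref{Bsmall} we have $n^\eta\le\beta_n\le n^{1-\eta}$ for some $\eta>0$, and $\alpha_n\sim K\beta_n\log(n/\beta_n)$. So Proposition~\ref{joint}(iv) provides the hypothesis of Lemma~\ref{laplace} with $I(u,w)=u+w$. The limit of $\Psi(x,u\kappa n\beta_n,w\alpha_n)/\beta_n$ is the right-hand side of \eqref{Flimit}, now with $g=\lim x^2/(2\sigma^2\kappa n\beta_n^2)$. Since $\log n\ll\beta_n$, \eqref{Gdef} gives $G=2\sqrt g$. Minimizing over $u$ and $w$, we find
$$
\limsup_{n\to\infty}\beta_n^{-1}\log\Pi_n\le-\min_{0\le s\le1}\big[(1-s)G+s^{q/(q+1)}B\big]=-\min\{G,B\},
$$
because the bracket is concave in $s$. The matching lower bound follows from \eqref{sandwich}, \eqref{PiL} and \eqref{PiQ}.

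\medskip
\noindent{\it The case $d\ge3$.} For the upper bound, \eqref{conc} allows us to replace $Q_n$ by $(1+\eps)\E Q_n$. By \eqref{basic} and \eqref{scaling}, Lemma~\ref{laplace} applies to $W_n$ with $I(w)=w$. Using \eqref{wmin} and letting $\eps\downarrow0$, we get $\limsup\beta_n^{-1}\log\Pi_n\le-\Phi_d(G,B)$.

For the lower bound, choose integers $m$ with $\alpha_n\ll m\ll n$. By the Markov property at time $m$, Lemma~\ref{origin} and \eqref{conc},
\begin{align*}
\P\big(Q_n\ge(1-\eps)\E Q_n,\,L_n\ge w\alpha_n\big)&\ge\P(\ell_m(0)\ge w\alpha_n)\,\P\big(Q_{n-m}\ge(1-\eps)\E Q_n\big)\\
&=\e^{-(w+o(1))\beta_n}.
\end{align*}
On this event $\Psi(x,Q_n,L_n)\le\beta_n[(1-s)^2G/(1-\eps)+(s/w)^q+o(1)]$ for every $s\in[0,1]$. Optimize over $w$ and $s$ and let $\eps\downarrow0$. The proof of Theorem~\ref{main} is complete.\qed

\section{Remarks on the transition and on degenerate walks}\label{sec-remarks}

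The probability $\P(Y_0\ell_n(0)>nt_n)$ lies between $\e^{-B_n}$ and $n\e^{-B_n}$. Theorem~\ref{main} therefore identifies exactly when the one-site principle
$$
\log\P(Z_n>nt_n)\sim\log\P(Y_0\ell_n(0)>nt_n)
$$
of \cite{GHK06} holds. For $d=2$ it holds if and only if $\liminf G_n/B_n\ge1$. For $d\ne2$ it holds if and only if $G_n/B_n\to\infty$, because there $\Phi_d(G,B)<B$ for all finite $G$. To see this inequality, lower $s$ slightly from $1$; for $d=1$, keep $w$ at its one-site optimum and take $u=w/2$. The gain is linear in $1-s$ and the loss is quadratic.

For $d\ge3$, maximizing $(2s-s^2)s^{-q/(q+1)}$ shows that $\Phi_d(G,B)=G$ if and only if
$$
\frac BG\ge\frac{2(q+1)}{q+2}\Big(\frac2{q+2}\Big)^{1/(q+1)} .
$$
At this threshold the minimizing share $s$ jumps from $0$ to $2/(q+2)$.

Finally, we compare the hypotheses on the walk. For $d\le2$, \cite{GHK06} assumes recurrence and that $\E\ell_n(0)/\sqrt n$, respectively $\E\ell_n(0)/\log n$, has a positive limit. For a walk that generates $\Z^d$, this implies our Walk Assumption. Indeed, if $\E|S_1|^2=\infty$, then $\int(1-\e^{-1/n}\operatorname{Re}\chi)^{-1}\d\xi$ is $o(\sqrt n)$, respectively $o(\log n)$, and so is $\E\ell_n(0)$. Given finite variance, recurrence forces mean zero.

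A walk that generates a subgroup of full rank is covered after relabelling the sites. We do not treat the full range for heavy-tailed or drifting walks that are confined to a subgroup of rank one or two. For them the one-site regime is still accessible. Every walk satisfies $\|\ell_n(0)\|_p\le p\,\E\ell_n(0)$ for integers $p\ge1$. So \eqref{basic} and the argument of Section~\ref{sec-one} give $\log\P(Z_n>x)\sim-B_n$ for an arbitrary random walk, whenever $B_n\gg\log n$ and $x^2\gg nB_n^2\,\E\ell_n(0)$.

\end{document}
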